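\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ps}{\mathcal{P}_{\rm s}}
\newcommand{\vS}{\vec S}
\newcommand{\vU}{\vec U}
\newcommand{\ucl}[1]{\lfloor #1\rfloor}
\newcommand{\sep}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=\textrm{(\roman*)},font=\normalfont}

\title{Tangle structure trees of quadratic size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Von Bergen and Diestel proved that an ordered separation system~$\vS$ has an efficient and irreducible ordered $\F$-tangle structure tree whenever $\F$ is standard and rich for~$\vS$. We show that, under the same hypotheses, such a tree can be chosen with at most $200\varphi^2$ non-leaf nodes. Here $\varphi$ counts the subsets of~$S$ in which every two separations cross and have no corner recognized by~$\F$.

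For the usual types of tangle in a submodular separation system we have $\varphi=|S|+1$. We thus obtain structure trees of quadratic size for every order function, in polynomial time, where the original construction can return trees with $2^{|S|^{1/16}}$ leaves. The quadratic bound is best possible up to the constant factor.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Robertson and Seymour~\cite{GMX} introduced tangles as a way to locate the highly connected regions of a graph without naming their vertices: a tangle only says, for each separation of small order, on which side the region lies. The same idea works in any abstract separation system~$\vS$~\cite{ASS}. Its $\F$-tangles are the consistent orientations of~$S$ that include no member of a given collection~$\F$ of forbidden sets.

Von Bergen and Diestel~\cite{TSTs} recently found one data structure that records both the $\F$-tangles and the reasons why other orientations fail to be tangles. Their \emph{tangle structure trees} are decision trees. Each non-leaf node asks how some separation is oriented, and the answers on the way to a leaf either determine a tangle or include a forbidden set. Their main theorem \cite[Theorem~6.1]{TSTs} says that such a tree exists if $\F$ is `standard' and `rich', and that it can be chosen `efficient', `irreducible', and `ordered' by any given order function on~$S$. If $S$ has no tangle, the tree certifies this.

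How useful such a data structure or certificate is depends on its size. The only bound in~\cite{TSTs} is the trivial one of $2^{|S|}$ leaves. We shall see that the construction given there can produce $2^{|S|^{1/16}}$ leaves, even when $S$ is submodular, and even after the tree has been made irreducible.

In this paper we strengthen their theorem by an optimal bound on the size of the tree, keeping its hypotheses and all its conclusions. Two crossing separations \emph{have an $\F$-corner}, roughly, if $\vS$ contains a common lower bound of two of their orientations which $\F$ forces us to choose whenever we choose these two. Let $\varphi$ be the number of subsets of~$S$ in which every two elements cross and have no $\F$-corner. Our main result, Theorem~\ref{thm:main}, says that
\begin{quote}
\emph{if $\F$ is standard and rich for~$\vS$, then $\vS$ has an efficient and irreducible ordered $\F$-tangle structure tree with at most $200\varphi^2$ non-leaf nodes, which can be found in time polynomial in~$\varphi$.}
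\end{quote}
For graph tangles and blocks, and for profiles and cluster tangles in submodular separation systems, every two crossing separations have an $\F$-corner. Then $\varphi=|S|+1$, and our trees have quadratic size whatever the order function. This cannot be improved: $|S|^2/16$ nodes can be necessary even for the low-order cuts of a weighted graph. There are also systems with $\varphi=|S|+1$ in which every structure tree, ordered or not, has quadratic size.

Small trees were known in two special situations. When $\F$ consists of stars and $S$ has no tangle, the sequel~\cite{TSTs2} relates irreducible structure trees to the nested sets of classical tangle-tree duality~\cite{DO}. Closer to our result is an observation of Elbracht, Kneip and Teegen~\cite{EKT}: a search through the tangles of the initial segments of an enumeration of~$S$ visits at most $|S|$ times as many tangles as there are maximal ones. If all these segments are submodular and the tangles are profiles, the tree-of-tangles theorem~\cite{DEW} makes this search tree quadratic. With the tie-breaking from~\cite{TSTs2} this covers the separations of order~$<k$ in a universe with a submodular order function, provided the tree is to be ordered by that function. We claim no novelty for the upper bound in that case. The argument fails for other order functions, whose initial segments can have super-polynomially many tangles. Nor does it cover the structurally submodular systems treated in \cite[Theorem~7.3]{TSTs}, which need not come from a submodular order function~\cite{EKT2}.

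Our construction follows that of~\cite{TSTs} until the answers received admit a short refutation. From then on it asks only about separations relevant to this refutation. Refutations are found by propagating forced orientations, as in \cite[Section~2]{EKT}. The main work lies in showing that long refutations, which need large subtrees, are rare. For this we read each corner as a quadratic equation and count dimensions. Reducing monomials by such equations is familiar from the polynomial calculus~\cite{CEI} and from algebraic proofs of the Sauer--Shelah lemma (see~\cite{MR}). We also use a known lower bound on Hilbert functions~\cite{KS,BHL}.

Section~\ref{sec:basics} collects what we need from~\cite{TSTs}, and Section~\ref{sec:corners} introduces corners and refutations. We construct our tree in Section~\ref{sec:construction} and count its nodes in Sections \ref{sec:forks} and~\ref{sec:main}, where the main theorem is proved. Section~\ref{sec:lower} contains the lower bounds, and Section~\ref{sec:apps} the applications.

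\section{Tangle basics}\label{sec:basics}

\noindent
We use the terminology of~\cite{TSTs}, including its direction of the partial ordering. A \emph{separation system} is a poset~$\vS$ with an order-reversing involution~$^*$. As in the proofs in~\cite{TSTs}, it is finite. We denote elements of~$\vS$ by $x,y,z$, write $\sep x:=\{x,x^*\}$, and put $S:=\{\sep x: x\in\vS\}$. The elements of $s\in S$ are its \emph{orientations}; if there is only one, it and~$s$ are \emph{degenerate}. Two separations are \emph{nested} if they have comparable orientations, and otherwise they \emph{cross}. The system is \emph{ordered} if it comes with an \emph{order function} $s\mapsto|s|\in\mathbb R$, and we put $|x|:=|\sep x|$. A \emph{universe} is a separation system that is a lattice. A system~$\vS$ in a universe is \emph{submodular} if $x\wedge y\in\vS$ or $x\vee y\in\vS$ for all $x,y\in\vS$.

A set $\sigma\subseteq\vS$ \emph{orients}~$s$ if it contains an orientation of~$s$. It is a \emph{partial orientation} of~$S$ if it contains at most one orientation of each $s\in S$, and an \emph{orientation} of~$S$ if it contains exactly one, which we then denote by~$\sigma(s)$. It is \emph{consistent} if it has no elements $x\le y^*$ and~$y$ with $\sep x\ne\sep y$. So $\sigma$ is a consistent partial orientation if and only if no two distinct $x,y\in\sigma$ satisfy $x\le y^*$. The \emph{closure} of a consistent set~$\sigma$ is
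\[
\ucl\sigma:=\sigma\cup\{\,y\in\vS : x<y\text{ for some }x\in\sigma\text{ with }\sep x\ne\sep y\,\}.
\]
Closure is monotone, and every consistent orientation of~$S$ is its own closure.

Let $\F$ be any set. We say that $\sigma$ \emph{avoids}~$\F$ if it has no subset in~$\F$. An \emph{$\F$-tangle} of~$S$ is a consistent orientation of~$S$ that avoids~$\F$. The set~$\F$ is \emph{standard} for~$\vS$ if $\{x\}\in\F$ whenever $x<y$ and $x<y^*$ for some $y\in\vS$.

An element~$y$ is \emph{eclipsed} by~$x$ if $x<y$ and $|x|<|y|$, and \emph{weakly eclipsed} by~$x$ if $x<y$ and $|x|\le|y|$. A subset of $\tau\subseteq\vS$ is \emph{efficient} in~$\tau$ if none of its elements is eclipsed by an element of~$\tau$, and \emph{strongly efficient} if none is weakly eclipsed. The set~$\F$ is \emph{rich} for~$\vS$ if every consistent orientation of~$S$ either avoids~$\F$ or has a strongly efficient subset in~$\F$. This holds, for every order function, if $\F$ is \emph{closed under minimization}, that is, under replacing the elements of its members with smaller elements of~$\vS$ \cite[Lemma~4.4]{TSTs}.

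We add two terms of our own. A set is \emph{admissible} if it is a consistent partial orientation of~$S$ that avoids~$\F$. A set $X\subseteq S$ is \emph{convex} if $x\le y\le z$ and $\sep x,\sep z\in X$ imply $\sep y\in X$. The smallest convex superset of a set $Z\subseteq S$, its \emph{hull}, consists of all the~$\sep y$ such that $x\le y\le z$ for some $x,z$ with $\sep x,\sep z\in Z$. Note that if $y$ satisfies this condition then so does~$y^*$.

\begin{lemma}\label{lem:closure}
Let $\sigma\subseteq\vS$ be consistent.
\begin{enumerate}
\item $\ucl\sigma$ orients~$s$ if and only if $x\le y$ for some $x\in\sigma$ and $y\in s$.
\item If $\ucl\sigma$ does not orient~$\sep y$, then $\sigma\cup\{y\}$ is consistent.
\item The separations not oriented by~$\ucl\sigma$ form a convex set.
\item If $\F$ is standard and $\sigma$ is admissible, then $\ucl\sigma$ is a consistent partial orientation of~$S$.
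\end{enumerate}
\end{lemma}

\begin{proof}
(i) is immediate from the definition of~$\ucl\sigma$, and it implies~(ii). For~(iii), let $x\le y\le z$. If an element of~$\sigma$ lies below~$y$ or~$y^*$, then it lies below~$z$ or~$x^*$; now apply~(i).

For~(iv), suppose that distinct $y,z\in\ucl\sigma$ satisfy $y\le z^*$. Choose $x\le y$ in~$\sigma$ so that either $x=y$ or $\sep x\ne\sep y$, and choose $x'\le z$ likewise. Then $x\le y\le z^*\le x'^*$, so $x=x'$. By symmetry we may assume that $y\ne x$. Then $\sep x\ne\sep y$, so $x<y$ and, as $x\le z\le y^*$, also $x<y^*$. Hence $\{x\}\in\F$, a contradiction.
\end{proof}

A \emph{separation tree} on~$\vS$ is a rooted tree~$T$ with an edge labelling $\beta\colon E(T)\to\vS$ of the following kind. Each non-leaf node~$v$ is assigned some $s_v\in S$, the edges from~$v$ to its children are labelled bijectively with the orientations of~$s_v$, and $s_u\ne s_v$ whenever $u<v$ in the tree-order. We write $\beta_v$ for the set of labels on the path from the root to~$v$. The \emph{size} of~$T$ is its number of non-leaf nodes. A tree of size~$N$ has at most $N+1$ leaves.

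A leaf~$\ell$ is \emph{forbidden} if $\beta_\ell$ has a subset in~$\F$, and it is a \emph{tangle leaf} if $\ucl{\beta_\ell}$ is an $\F$-tangle of~$S$. We call~$T$ an \emph{$\F$-tangle structure tree} of~$\vS$ if all the~$\beta_v$ are consistent, $\beta_v$ avoids~$\F$ for all non-leaf nodes~$v$, and each leaf is forbidden or a tangle leaf. It is an \emph{$\F$-tree} if all its leaves are forbidden. It is \emph{ordered} if $|s_u|\le|s_v|$ for all non-leaf nodes $u\le v$, and \emph{efficient} if $\beta_\ell$ is efficient in~$\ucl{\beta_\ell}$ for every leaf~$\ell$.\footnote{These are the properties asserted in \cite[Theorem~6.1]{TSTs}. We make no claim about efficiency in supersets of~$\ucl{\beta_\ell}$ for forbidden leaves~$\ell$, or about displaying the tangles of proper subsets of~$S$.}

An edge~$vw$, with $w$ a child of~$v$, is \emph{necessary} for a tangle leaf $\ell\ge w$ if $\beta(vw)$ is minimal in~$\ucl{\beta_\ell}$. It is necessary for a forbidden leaf $\ell\ge w$ if $\beta_\ell\setminus\{\beta(vw)\}$ avoids~$\F$. The tree is \emph{irreducible} if every edge is necessary for some leaf above it.

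The next two lemmas are from \cite[Sections 3 and~5]{TSTs}. We include their short proofs.

\begin{lemma}\label{lem:leaf}
Let $T$ be an $\F$-tangle structure tree of~$\vS$. For every $\F$-tangle~$\tau$ of~$S$ there is a leaf~$\ell$ with $\ucl{\beta_\ell}=\tau$, and $\beta_\ell$ contains all the minimal elements of~$\tau$.
\end{lemma}

\begin{proof}
From the root, follow the edges labelled with elements of~$\tau$ to a leaf~$\ell$. This leaf is not forbidden, so $\ucl{\beta_\ell}\subseteq\tau$ is a tangle and hence equals~$\tau$. No element of $\ucl{\beta_\ell}\setminus\beta_\ell$ is minimal in it.
\end{proof}

\begin{lemma}\label{lem:reduce}
If $\vS$ has an efficient ordered $\F$-tangle structure tree, then it has one of at most the same size that is also irreducible.
\end{lemma}

\begin{proof}
If an edge~$vw$ is necessary for no leaf above it, replace the subtree rooted at~$v$ with the subtree rooted at~$w$. The label sets of the surviving nodes do not grow, so the new tree is again ordered and efficient, its label sets are consistent, and those of its non-leaf nodes avoid~$\F$. Forbidden leaves stay forbidden. Tangle leaves keep the minimal elements of their tangles, and hence their closures. Repeat this for as long as possible.
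\end{proof}

\section{Corners and refutations}\label{sec:corners}

\noindent
From now until the end of Section~\ref{sec:main}, let $\vS$ be an ordered separation system, let $n:=|S|$, and let $\F$ be standard and rich for~$\vS$.

Call a subset of~$\vS$ \emph{excluded} if it is not contained in the closure of any admissible set. Supersets of excluded sets are excluded. By Lemma~\ref{lem:closure}\,(iv), every set with distinct elements $x,y$ such that $x\le y^*$ is excluded.

\begin{definition}\label{def:corner}
An \emph{$\F$-corner} of $r,s\in S$ is an element $z\in\vS$ such that, for some orientations $x$ of~$r$ and $y$ of~$s$, we have $z\le x$ and $z\le y$ and the set $\{x,y,z^*\}$ is excluded. A subset of~$S$ is \emph{free} if every two distinct elements of it cross and have no $\F$-corner. We write $\varphi=\varphi(\vS,\F)$ for the number of free subsets of~$S$.
\end{definition}

Sets with at most one element are free. So $\varphi\ge n+1$, with equality if and only if every two crossing separations have an $\F$-corner. The main source of corners is the set
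\[
\Ps:=\big\{\,\{x,y,w\}\subseteq\vS : w\le x^*\vee y^*\,\big\},
\]
which is defined whenever $\vS$ lies in a universe, and whose tangles are the strong profiles of \cite[Section~7]{TSTs}.

\begin{lemma}\label{lem:submodular}
If $\vS$ lies in a universe and $\Ps\subseteq\F$, then $x\wedge y$ is an $\F$-corner of $\sep x$ and~$\sep y$ whenever it lies in~$\vS$. If, in addition, $\vS$ is submodular, then $\varphi=n+1$.
\end{lemma}

\begin{proof}
Let $z:=x\wedge y\in\vS$. If $\{x,y,z^*\}\subseteq\ucl\sigma$, then $\sigma$ has elements $x'\le x$, $y'\le y$ and $w\le z^*$. As $w\le x^*\vee y^*\le x'^*\vee y'^*$, we have $\{x',y',w\}\in\F$, and $\sigma$ is not admissible. If $\vS$ is submodular, then one of $x\wedge y$ and $x^*\wedge y^*$ always lies in~$\vS$.
\end{proof}

Nested pairs and pairs with a corner can be treated alike:

\begin{lemma}\label{lem:tied}
Let $r,s\in S$ be distinct and non-degenerate. If $\{r,s\}$ is not free, then there are $x\in r$, $y\in s$ and a non-degenerate $z\in\vS$ such that $\{x,y,z^*\}$, $\{x^*,z\}$ and $\{y^*,z\}$ are all excluded.
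\end{lemma}

\begin{proof}
If $r$ and~$s$ are nested, choose orientations $x\le y$ and put $z:=x$. If they cross, take $x,y,z$ from Definition~\ref{def:corner}. Since $r$ and~$s$ cross, $\sep z\notin\{r,s\}$, so $\{x^*,z\}$ and $\{y^*,z\}$ are inconsistent. Moreover $z\ne z^*$, as otherwise $x^*\le z\le y$.
\end{proof}

Let $\sigma$ be admissible. We define \emph{derivations} from~$\sigma$ recursively. Every element of~$\ucl\sigma$ has a derivation of cost~$0$. If $x$ and~$y$, not necessarily distinct, have derivations of costs $a$ and~$b$, and $\{x,y,z^*\}$ is excluded, then $z$ has a derivation of cost $a+b+1$. Let $c_\sigma(z)$ be the least cost of a derivation of~$z$, or~$\infty$ if there is none. Thus
\begin{equation}\label{eq:cost}
c_\sigma(z)\le c_\sigma(x)+c_\sigma(y)+1\quad\text{whenever $\{x,y,z^*\}$ is excluded.}
\end{equation}
Put
\[
d(\sigma):=\inf\{\,c_\sigma(z)+c_\sigma(z^*) : z\in\vS,\ z\ne z^*\,\}.
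\]
For sets~$\sigma$ that are not admissible, put $d(\sigma):=0$.

We say that $Z\subseteq S$ \emph{refutes}~$\sigma$ if no admissible superset of~$\sigma$ has a closure that orients all of~$Z$.

\begin{lemma}\label{lem:refute}
If $d(\sigma)<\infty$, then $\sigma$ is refuted by a set of at most $d(\sigma)$ separations.
\end{lemma}

\begin{proof}
If $\sigma$ is not admissible, the empty set refutes it. So let $\sigma$ be admissible. Given a derivation of~$z$ of cost~$j$, let $Z(z)$ consist of the at most~$j$ separations underlying the conclusions of its steps. If $\sigma'\supseteq\sigma$ is admissible and $\ucl{\sigma'}$ orients all of~$Z(z)$, then $z\in\ucl{\sigma'}$. Indeed, this is clear for $j=0$. Otherwise the premises $x,y$ of the last step lie in~$\ucl{\sigma'}$ by induction. Since $\{x,y,z^*\}$ is excluded and $\ucl{\sigma'}$ orients~$\sep z$, it contains~$z$.

Now choose $z$ attaining~$d(\sigma)$, and cheapest derivations of $z$ and~$z^*$. By Lemma~\ref{lem:closure}\,(iv), the set $Z(z)\cup Z(z^*)$ refutes~$\sigma$.
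\end{proof}

\section{Construction of the structure tree}\label{sec:construction}

\noindent
Enumerate $S$ as $s_1,\dots,s_n$ so that $|s_1|\le\dots\le|s_n|$. Let $K\ge0$ be the integer with
\[
4^K\le\varphi<4^{K+1}.
\]
We grow a separation tree~$T$ from its root. To \emph{split} a node~$v$ by~$s$ is to put $s_v:=s$ and give~$v$ one child for each orientation of~$s$. We shall only split nodes~$v$ with $\beta_v$ admissible, and only by separations that $\ucl{\beta_v}$ does not orient. So the process ends, and all the~$\beta_v$ are consistent partial orientations by Lemma~\ref{lem:closure}\,(ii).

Call~$v$ a \emph{core node} if $d(\beta_u)>2K$ for all $u\le v$. A node that is not a core node, and has no other such node below it, is a \emph{side root}. The subtree rooted at a side root is a \emph{side tree}.

\smallskip
\emph{Core nodes.} If $v$ is a core node, then $\beta_v$ is admissible. Let $X_v$ be the set of separations not oriented by~$\ucl{\beta_v}$. If $X_v=\emptyset$, then $v$ remains a leaf. Otherwise we split~$v$ by the element of~$X_v$ with the least index.

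\smallskip
\emph{Side trees.} If $w$ is a side root, we use Lemma~\ref{lem:refute} to fix a set~$Z$ that refutes~$\beta_w$ and satisfies $|Z|\le d(\beta_w)\le 2K$. Consider any node $v\ge w$. If $\beta_v$ has a subset in~$\F$, then $v$ remains a leaf. Otherwise $\beta_v$ is admissible, so the set~$Z_v$ of the elements of~$Z$ not oriented by~$\ucl{\beta_v}$ is non-empty. Let $X_v$ be the hull of~$Z_v$, and split~$v$ by an element of~$X_v$ of least order. By Lemma~\ref{lem:closure}\,(iii), no element of~$X_v$ is oriented by~$\ucl{\beta_v}$.

\smallskip
At the core nodes this is the construction of \cite[Theorem~4.6]{TSTs}. In the side trees we pass from~$Z_v$ to its hull in order to keep $T$ efficient.

\begin{lemma}\label{lem:structure}
$T$ is an efficient ordered $\F$-tangle structure tree of~$\vS$.
\end{lemma}

\begin{proof}
The leaves in side trees are forbidden. We show, as in \cite[Lemma~4.5]{TSTs}, that every core leaf~$\ell$ is a tangle leaf. By Lemma~\ref{lem:closure}\,(iv), $\tau:=\ucl{\beta_\ell}$ is a consistent orientation of~$S$. If it is not a tangle, it has a strongly efficient subset $\sigma\in\F$. As $\beta_\ell$ avoids~$\F$, there is a $y\in\sigma\setminus\beta_\ell$. Let $uv$ be the first edge on the path from the root to~$\ell$ with $y\in\ucl{\beta_v}$. Its label~$x$ satisfies $x<y$. The subset $\ucl{\beta_u}$ of~$\tau$ does not contain~$y$, so it does not orient~$\sep y$. Hence $\sep y\in X_u$ and $|x|\le|y|$. So $x\in\tau$ eclipses~$y$ weakly, a contradiction. Thus $T$ is an $\F$-tangle structure tree.

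For every non-leaf node~$v$, the set~$X_v$ is convex, $s_v$ has least order in it, and $X_u\subseteq X_v$ for all non-leaf nodes $u\ge v$. In particular, $T$ is ordered.

Finally, let $\ell$ be any leaf, and suppose that some $z\in\beta_\ell$ is eclipsed by some $y\in\ucl{\beta_\ell}$. Let $v<\ell$ be the node with $s_v=\sep z$, and pick $x\le y$ in~$\beta_\ell$. Since $\ucl{\beta_v}$ does not orient~$s_v$, Lemma~\ref{lem:closure}\,(i) gives $x\notin\beta_v$. So $\sep x=s_u\in X_u\subseteq X_v$ for some $u\ge v$. As $x\le y\le z$ and $X_v$ is convex, we have $\sep y\in X_v$. But $|y|<|z|$, contrary to the choice of~$s_v$.
\end{proof}

\begin{lemma}\label{lem:side}
The side tree with root~$w$ has size at most $2^{d(\beta_w)}-1$.
\end{lemma}

\begin{proof}
Let $v$ be a non-leaf node of this side tree. Each orientation of~$s_v$ lies below an orientation of some element of~$Z_v$. By Lemma~\ref{lem:closure}\,(i), we thus have $Z_u\subsetneq Z_v$ for every non-leaf child~$u$ of~$v$. So every chain in the side tree contains at most $|Z|\le d(\beta_w)$ non-leaf nodes.
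\end{proof}

\section{Counting core nodes and forks}\label{sec:forks}

\noindent
By Lemma~\ref{lem:side}, a single side tree can have size about~$\varphi$. We shall see that the core has $O(n\varphi)$ nodes. To obtain a quadratic bound overall, we must therefore show that side trees have bounded size on average.

Consider the real functions on the set of all orientations of~$S$. For $x\in\vS$ let $[x]$ be the function with value~$1$ at the orientations that contain~$x$, and value~$0$ elsewhere. For each non-degenerate $s\in S$ pick one orientation~$x$ and put $\xi_s:=[x]$; then $[x^*]=1-\xi_s$. The \emph{monomials} $\xi_A:=\prod_{s\in A}\xi_s$, where $A$ ranges over the sets of non-degenerate separations, form a basis of our function space. A \emph{polynomial of degree at most~$k$ in} $S'\subseteq S$ is a linear combination of monomials~$\xi_A$ with $A\subseteq S'$ and $|A|\le k$. Its value at an orientation of~$S$ depends only on how $S'$ is oriented.

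We define a linear map~$R$ from this space to itself by specifying $R\xi_A$, by induction on~$|A|$. If $A$ is free, put $R\xi_A:=\xi_A$. If not, fix distinct $r,s\in A$ such that $\{r,s\}$ is not free, and fix $x,y,z$ as in Lemma~\ref{lem:tied}. We have $\xi_r\xi_s=\varepsilon[x][y]+\lambda$, where $\varepsilon=\pm1$ and $\lambda$ is a linear combination of $1$, $\xi_r$ and~$\xi_s$. Put
\[
g_A:=\xi_{A\setminus\{r,s\}}\,\big(\varepsilon[z]+\lambda\big)\qquad\text{and}\qquad R\xi_A:=Rg_A .
\]
This is well defined, because $g_A$ is a linear combination of monomials~$\xi_B$ in which $B$ arises from $A\setminus\{r,s\}$ by adding at most one of $r$, $s$ and~$\sep z$. The image of~$R$ is spanned by monomials of free sets, so
\begin{equation}\label{eq:rank}
\operatorname{rank}R\le\varphi .
\end{equation}

Applying $R$ does not change the value of a function at a tangle. Our next lemma says that, for polynomials of small degree, a partial orientation without a cheap refutation is as good as a tangle.

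\begin{lemma}\label{lem:point}
Let $k\ge0$ be an integer, and let $d(\sigma)>2k$. Then $S$ has an orientation $\pi\supseteq\ucl\sigma$ such that $(Rf)(\pi)=f(\pi)$ for every polynomial~$f$ of degree at most $k+1$ in the separations oriented by~$\ucl\sigma$.
\end{lemma}

\begin{proof}
Write $c:=c_\sigma$. Since $d(\sigma)>2k$, the elements $z\in\vS$ with $c(z)\le k$ form a partial orientation of~$S$. Extend it in any way to an orientation~$\pi$ of~$S$. Give each $s\in S$ the weight $c(\pi(s))+1$. The separations oriented by~$\ucl\sigma$ have weight~$1$. So it suffices to show that $(R\xi_A)(\pi)=\xi_A(\pi)$ whenever $A$ has total weight at most $k+1$.

We apply induction on~$|A|$. For free~$A$ there is nothing to show. Otherwise let $r,s,x,y,z$ be as in the definition of~$g_A$, and put
\[
j:=c(\pi(r))+c(\pi(s))+1\le k .
\]
If $x,y\in\pi$, then $c(z)\le j$ by~\eqref{eq:cost}, and hence $z\in\pi$. If not, then $\{\pi(r),\pi(s),z\}$ includes one of the excluded sets $\{x^*,z\}$ and $\{y^*,z\}$. Then $c(z^*)\le j$ by~\eqref{eq:cost}, and hence $z^*\in\pi$. In both cases $[z]$ and $[x][y]$ agree at~$\pi$, so $g_A(\pi)=\xi_A(\pi)$.

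In both cases, moreover, $\sep z$ has weight at most $j+1$, which is the sum of the weights of $r$ and~$s$. So every monomial~$\xi_B$ in~$g_A$ is such that $B$ has total weight at most $k+1$. By induction, $(R\xi_A)(\pi)=(Rg_A)(\pi)=g_A(\pi)=\xi_A(\pi)$.
\end{proof}

Given a set~$\Omega$ of orientations of some $S'\subseteq S$, let $h_k(\Omega)$ be the dimension of the space of functions on~$\Omega$ that are given by polynomials of degree at most~$k$ in~$S'$. Put $b(m,k):=\sum_{j=0}^k\binom mj$, and let $h_{-1}$ and $b(m,-1)$ be zero. The following estimate is essentially due to Keevash and Sudakov~\cite{KS} and to Ben-Eliezer, Hod and Lovett~\cite{BHL}; see also~\cite{GGHNY}. We give a proof of the form we need.

\begin{lemma}\label{lem:hilbert}
Let $k,m\ge0$ be integers. If $|\Omega|\le2^m$, then $h_k(\Omega)\ge|\Omega|\,2^{-m}\,b(m,k)$. In particular, if $|\Omega|\ge2^m$ then $h_k(\Omega)\ge b(m,k)$.
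\end{lemma}

\begin{proof}
For $k\ge-1$ let $G_k\colon[0,\infty)\to\mathbb R$ interpolate linearly between the values $G_k(0)=0$ and $G_k(2^j)=b(j,k)$ for $j=0,1,\dots$. For $k\ge0$, its slope is~$1$ on $[0,1]$ and $2^{-j}b(j,k-1)$ on $[2^j,2^{j+1}]$. These slopes do not increase, so $G_k$ is concave. By Pascal's rule, $G_k(2t)=G_k(t)+G_{k-1}(t)$ for all $t\ge1$.

We show by induction on~$|\Omega|$ that $h_k(\Omega)\ge G_k(|\Omega|)$ for all $k\ge -1$. This is clear if $k=-1$ or $|\Omega|\le1$. Otherwise some separation divides~$\Omega$ into sets $\Omega'$ and~$\Omega''$ of sizes $p\ge q\ge1$. Let $x$ be its orientation in the elements of~$\Omega''$. For every~$f$ of degree at most $k-1$, the polynomial $[x]f$ vanishes on~$\Omega'$ and agrees with~$f$ on~$\Omega''$. Hence
\[
h_k(\Omega)\ge h_k(\Omega')+h_{k-1}(\Omega'')\ge G_k(p)+G_k(2q)-G_k(q)\ge G_k(p+q),
\]
where the last step uses concavity.

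Concavity also gives $G_k(t)\ge t\,2^{-m}G_k(2^m)$ for $t\le2^m$, which proves the first assertion. For the second, pass to a subset of~$\Omega$ of size~$2^m$.
\end{proof}

From now on let $m:=2K+3$. Then $2^m\le8\varphi$ and $b(m,K+1)=2^{m-1}=4^{K+1}>\varphi$.

Let $\Omega_i$ be the set of non-leaf core nodes~$v$ with $s_v=s_i$. For each of these, $\ucl{\beta_v}$ induces an orientation~$\omega_v$ of $\{s_1,\dots,s_{i-1}\}$. The indices of the~$s_v$ increase as we go up in the core. So distinct $v,v'\in\Omega_i$ are incomparable, and their last common ancestor is split by some~$s_j$ with $j<i$, which $\omega_v$ and~$\omega_{v'}$ orient differently. We may thus identify each $v\in\Omega_i$ with~$\omega_v$.

\begin{lemma}\label{lem:core}
$|\Omega_i|<2^m$ for all~$i$.
\end{lemma}

\begin{proof}
If not, then $h_{K+1}(\Omega_i)>\varphi$ by Lemma~\ref{lem:hilbert}. By~\eqref{eq:rank} there is then a polynomial~$f$ of degree at most $K+1$ in $\{s_1,\dots,s_{i-1}\}$ such that $Rf=0$ but $f(\omega_v)\ne0$ for some $v\in\Omega_i$. As $d(\beta_v)>2K$, this contradicts Lemma~\ref{lem:point}.
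\end{proof}

For $0\le k\le K$, a \emph{$k$-fork} is a core node that has two children $w,w'$, with $d(\beta_w)>2k$ and $d(\beta_{w'})>2k$. Let $N_k$ be the number of $k$-forks. The point of the next lemma is that the forks in all the sets~$\Omega_i$ together have to share the $\varphi$ available dimensions.

\begin{lemma}\label{lem:forks}
$N_k+1\le 2^m\varphi/b(m,k)$ for all $0\le k\le K$.
\end{lemma}

\begin{proof}
Let $\Omega_i^k$ be the set of $k$-forks in~$\Omega_i$, and let $I$ be the set of all~$i$ with $\Omega_i^k\ne\emptyset$. For $i\in I$, the separation~$s_i$ is non-degenerate. Choose a space~$W_i$ of polynomials of degree at most~$k$ in $\{s_1,\dots,s_{i-1}\}$ that has dimension $h_k(\Omega_i^k)$ and in which only~$0$ vanishes on all of~$\Omega_i^k$. We claim that the linear map
\[
\mathbb R\oplus\bigoplus_{i\in I}W_i\ \ni\ \big(a,(f_i)_{i\in I}\big)\ \longmapsto\ Rf,\qquad\text{where } f:=a+\sum_{i\in I}\xi_{s_i}f_i,
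\]
is injective.

Suppose that $Rf=0$. If all the~$f_i$ are zero, then $a=Rf=0$. If not, let $i$ be maximal with $f_i\ne0$. Then $f$ is a polynomial of degree at most $k+1$ in $\{s_1,\dots,s_i\}$. Pick $v\in\Omega_i^k$ with $f_i(\omega_v)\ne0$, and let $w,w'$ be its children. Lemma~\ref{lem:point}, applied to $\beta_w$ and~$\beta_{w'}$, yields orientations $\pi,\pi'$ of~$S$ with $f(\pi)=f(\pi')=0$. Both include~$\omega_v$, and they orient~$s_i$ differently. Hence $f(\pi)-f(\pi')=\pm f_i(\omega_v)\ne0$. This contradiction proves the claim.

By~\eqref{eq:rank} and Lemmas \ref{lem:hilbert} and~\ref{lem:core}, we now have
\[
\varphi\ \ge\ 1+\sum_{i\in I}h_k(\Omega_i^k)\ \ge\ (1+N_k)\,2^{-m}\,b(m,k).\qedhere
\]
\end{proof}

\section{The quadratic structure theorem}\label{sec:main}

\noindent
It remains to weigh the number of $k$-forks against the sizes of the side trees attached to them.

\begin{lemma}\label{lem:sum}
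$\sum_{k=0}^K4^k/b(m,k)\le6$.
\end{lemma}

\begin{proof}
If $3k+3\le m$, then $b(m,k)\ge\binom{3k+3}{k}\ge6^k$. The last inequality holds by induction, since
\[
\binom{3k+6}{k+1}\Big/\binom{3k+3}{k}=\frac{3(3k+4)(3k+5)}{2(k+1)(2k+5)}\ge6
\]
for all integers $k\ge0$. These~$k$ contribute at most $\sum_{k\ge0}(2/3)^k=3$.

Now let $3k+3\ge m+1$. For $k\le j\le K$ we have $\binom m{j+1}\le\frac{m-j}{j+1}\,b(m,j)$, and hence $b(m,j+1)\le\frac{m+1}{j+1}\,b(m,j)\le3\,b(m,j)$. As $b(m,K+1)=4^{K+1}$, this gives $4^k/b(m,k)\le(3/4)^{K+1-k}$. These~$k$ contribute at most $\sum_{j\ge1}(3/4)^j=3$.
\end{proof}

Here is our main result. In its algorithmic part we assume that $\vS$ is given explicitly, with its partial ordering, involution and order function, and that an oracle tells us whether a given subset of~$\vS$ avoids~$\F$.

\begin{theorem}\label{thm:main}
Let $\vS$ be an ordered separation system, let $\F$ be standard and rich for~$\vS$, and let $\varphi=\varphi(\vS,\F)$. Then $\vS$ has an efficient and irreducible ordered $\F$-tangle structure tree of size at most $200\varphi^2$. Such a tree can be found in time polynomial in~$\varphi$.
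\end{theorem}

\begin{proof}
By Lemmas \ref{lem:reduce} and~\ref{lem:structure}, it is enough to bound the size of the tree~$T$ from Section~\ref{sec:construction}. If its root is a side root, then $T$ has size less than $4^K\le\varphi$, by Lemma~\ref{lem:side}. So assume that the root is a core node. By Lemma~\ref{lem:core}, at most $2^mn\le8\varphi^2$ core nodes are not leaves.

Consider first a side root~$w$ whose parent~$v$ also has a core child. If $d(\beta_w)=0$, its side tree has size~$0$. Otherwise choose~$k$ with $2k<d(\beta_w)\le2k+2$. Then $0\le k<K$, the node~$v$ is a $k$-fork, and the side tree at~$w$ has size less than~$4^{k+1}$. Distinct side roots of this type have distinct parents. So their side trees have total size at most $\sum_{k<K}4^{k+1}N_k$.

The parent of any other side root is a leaf of the subtree formed by the core nodes. The nodes with two children in this subtree are exactly the $K$-forks, so it has $N_K+1$ leaves. Each of these has at most two children in~$T$, whose side trees have size less than~$4^K$.

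By Lemmas \ref{lem:forks} and~\ref{lem:sum}, all the side trees together thus have size at most
\[
\sum_{k=0}^K4^{k+1}(N_k+1)\ \le\ 4\cdot2^m\varphi\sum_{k=0}^K\frac{4^k}{b(m,k)}\ \le\ 192\varphi^2 .
\]
Hence $T$ has size at most $200\varphi^2$.

For the algorithm, recall that $n<\varphi$. If a set of at most three elements lies in the closure of an admissible set, then it lies in the closure of an admissible set of at most three elements. So we can list the excluded sets of size at most three, and hence the free pairs, in polynomial time. Building up the free sets one element at a time gives us $\varphi$ and~$K$. At each node we can compute the costs up to~$2K$, together with cheapest derivations, by dynamic programming. This is all that the construction of~$T$ requires. The reduction in Lemma~\ref{lem:reduce} has at most $200\varphi^2$ steps, each of which takes polynomial time.
\end{proof}

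A structure tree has a tangle leaf if and only if $S$ has a tangle, by Lemma~\ref{lem:leaf}. So the duality theorem \cite[Theorem~6.5]{TSTs} now comes with a bound on its certificates:

\begin{corollary}\label{cor:duality}
Under the hypotheses of Theorem~\ref{thm:main}, either $S$ has an $\F$-tangle, or $\vS$ has an efficient and irreducible ordered $\F$-tree of size at most $200\varphi^2$, but not both.\qed
\end{corollary}

\section{Lower bounds}\label{sec:lower}

\noindent
In our examples, $\vS$ is a set of subsets of a finite set~$V$, ordered by inclusion and with complementation as the involution. So $S$ consists of bipartitions of~$V$, among which we allow $\{\emptyset,V\}$. As in~\cite{TSTs}, let
\[
\C_a:=\big\{\,\{x,y,z\}\subseteq\vS : |x\cap y\cap z|<a\,\big\}.
\]
For $a\ge1$ this set is standard and closed under minimization, and hence rich. Note that $\C_1=\Ps$. For every $p\in V$, the elements of~$\vS$ that contain~$p$ form a $\C_1$-tangle~$\tau_p$.

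We first show that Theorem~\ref{thm:main} is best possible up to the constant, already for the most classical kind of order function.

\begin{theorem}\label{thm:lower1}
There are arbitrarily large submodular systems~$\vS$, each given by the cuts of order at most~$4$ in an edge-weighted graph, such that $\varphi(\vS,\C_1)=|S|+1$ and every ordered $\C_1$-tangle structure tree of~$\vS$ has size at least $|S|^2/16$.
\end{theorem}

\begin{proof}
Take a path $v_0\dots v_t$ whose edges have weight~$3$. For $j=1,\dots,t$ add a path $v_0a_jb_jv_t$ whose edges have weights $2$, $1/(2t)$ and~$2$, in this order. The order of a bipartition of the vertex set~$V$ is the total weight of the edges it cuts. As this is a submodular function, the bipartitions of order at most~$4$ form a submodular system~$S$. Lemma~\ref{lem:submodular} gives $\varphi=|S|+1$.

The edges other than the~$a_jb_j$ form a spanning tree, and a bipartition is determined by the edges of this tree that it cuts. Hence $S$ consists of the $4t+1$ bipartitions that have one of the following sides:
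\begin{itemize}
\item the empty set, or one of the sets $\{a_j\}$ and $\{b_j\}$;
\item one of the sets $L_i:=\{v_0,\dots,v_i,a_1,\dots,a_t\}$ with $0\le i<t$, of order~$7/2$;
\item one of the sets $\{a_j,b_j\}$, of order~$4$.
\end{itemize}
The minimal elements of~$\tau_{v_i}$ include $L_i$ (if $i<t$), the set $V\setminus L_{i-1}$ (if $i>0$), and all the $t$ sets $V\setminus\{a_j,b_j\}$. By Lemma~\ref{lem:leaf}, they all occur as labels on the path to the leaf of~$\tau_{v_i}$.

In an ordered tree, the $t$ nodes of this path that are split by separations of order~$4$ come after the edges labelled $L_i$ and $V\setminus L_{i-1}$. They therefore lie on the path of no other~$\tau_{v_h}$. So the tree has size at least $t(t+1)\ge(4t+1)^2/16$.
\end{proof}

The quadratic growth is not just the price of being ordered:

\begin{theorem}\label{thm:lower2}
There are arbitrarily large systems~$\vS$ with $\varphi(\vS,\C_1)=|S|+1$ such that every $\C_1$-tangle structure tree of~$\vS$ has size at least $|S|^2/576$.
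\end{theorem}

\begin{proof}
Let $P$ be the point set of a projective plane of order $q=2^j\ge4$, and let $V:=P\cup\{o\}$ with a new element~$o$. Let $S$ consist of the bipartitions $\{A\cup\{o\},P\setminus A\}$, where $A$ is empty, a single point, or a line. Then $|S|=2q^2+2q+3\le3q^2$. The sides containing~$o$ are closed under intersection, so $\varphi=|S|+1$ by Lemma~\ref{lem:submodular}.

Consider any $\C_1$-tangle structure tree. A node split by $\{A\cup\{o\},P\setminus A\}$ \emph{asks}~$A$. Its \emph{yes-edge} is labelled $A\cup\{o\}$, and its \emph{no-edge} is labelled $P\setminus A$. For $p\in P$ let $Q_p$ be the path from the root to the leaf of~$\tau_p$; these leaves are distinct. For each of the $q^2$ lines~$L$ that miss~$p$, the set $P\setminus L$ is minimal in~$\tau_p$. So all these lines are asked on~$Q_p$. Call a node \emph{private} to~$p$ if it lies on~$Q_p$ but on no other~$Q_{p'}$.

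Follow the no-edges from the root until $q/4$ lines or $q^2/16$ single points have been asked, and call the resulting path~$Q$. We meet no leaf before then, because at least two points lie in none of the sets asked.

Suppose first that $q^2/16$ single points are asked on~$Q$. None of them lies on a line asked before it, since its yes-edge would then make a label set inconsistent. So for each such point~$p$ the path~$Q_p$ leaves~$Q$ by this yes-edge. After that, it asks at least $q^2-q/4$ lines at nodes private to~$p$. The tree thus has size at least $q^4/32$.

Suppose now that $q/4$ lines, but fewer than $q^2/16$ single points, are asked on~$Q$. These lines cover at least $\frac q4\cdot\frac{3q}4$ points. For each of these lines~$L$, let $Y_L\subseteq L$ be the set of points~$p$ such that $Q_p$ uses the yes-edge of the node of~$Q$ that asks~$L$. Then $\sum_L|Y_L|\ge q^2/8$.

After this yes-edge, follow the no-edges again. Each set now asked contains at most one point of~$Y_L$. So the paths~$Q_p$ with $p\in Y_L$ branch off one at a time, until only one is left. When $Q_p$ branches off and $i$ others remain, none of the $iq$ lines other than~$L$ through those $i$ points has been asked on~$Q_p$. These lines all miss~$p$, so they are asked later, at nodes private to~$p$. By convexity, the tree has size at least
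\[
q\sum_L\binom{|Y_L|}2\ \ge\ q\cdot\frac q4\binom{q/2}2\ \ge\ \frac{q^4}{64}\ \ge\ \frac{|S|^2}{576}.\qedhere
\]
\end{proof}

Both lower bounds carry over to the certificates in Corollary~\ref{cor:duality}. Indeed, let $\F$ arise from~$\C_1$ by adding, for each $\C_1$-tangle~$\tau$, the set of minimal elements of~$\tau$. Then $\F$ is standard and rich, $\varphi$ is unchanged, and there is no $\F$-tangle. The only subset of~$\tau$ in~$\F$ is the set added for~$\tau$. So the conclusion of Lemma~\ref{lem:leaf} holds for every $\C_1$-tangle in every $\F$-tree, and both proofs apply as they stand.

Next we show that a new construction was needed. The proof of \cite[Theorem~6.1]{TSTs} starts from a \emph{thoroughly ordered} structure tree, one in which each~$s_v$ has least order among all the separations not oriented by~$\ucl{\beta_v}$. It then reduces this tree as in Lemma~\ref{lem:reduce}.

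\begin{theorem}\label{thm:exponential}
There are arbitrarily large ordered submodular systems~$\vS$, with standard and rich sets $\F\supseteq\Ps$, such that the thoroughly ordered $\F$-tangle structure tree of~$\vS$ is unique, is irreducible, and has at least $2^{|S|^{1/16}}$ leaves.
\end{theorem}

\begin{proof}
Let $\vS:=2^V$ with $|V|=q$ large, so that $|S|=2^{q-1}$, and put $t:=\lceil|S|^{1/16}\rceil$. Choose bipartitions $s_1,\dots,s_t$ of~$V$ independently and uniformly at random. As $\log_2(8/7)>3/16$, we have $8\binom t3(7/8)^q<1$. So we may assume that any three sides of three different~$s_i$ have a common element. In particular, the~$s_i$ cross pairwise.

Take an injective order function in which $s_1,\dots,s_t$ come first. Let $\F$ consist of~$\C_1$ and all the orientations of $\{s_1,\dots,s_t\}$. It is standard. It is also rich, since every orientation of~$S$ induces an orientation of $\{s_1,\dots,s_t\}$ that is strongly efficient in it.

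A thoroughly ordered structure tree must split by $s_1,\dots,s_t$ in turn on every branch, and then stop. So it is the full binary tree of height~$t$. For each of its $2^t$ leaves~$\ell$, the only subset of~$\beta_\ell$ in~$\F$ is~$\beta_\ell$ itself. Hence the tree is irreducible.
\end{proof}

The same example shows that submodularity is not enough for a polynomial bound unless $\F$ recognizes the corners. If we delete from~$\F$ all the elements of~$\C_1$ other than~$\{\emptyset\}$, it remains standard and rich. But now each orientation of $\{s_1,\dots,s_t\}$ needs a leaf of its own in every structure tree.

As a function of~$\varphi$, then, the bound in Theorem~\ref{thm:main} has the correct order of magnitude. All our examples for this have $\varphi=|S|+1$. We have not determined the best bound in terms of both $\varphi$ and~$|S|$ when $\varphi$ is much larger than~$|S|$.

\section{Applications: blocks, profiles, and clusters}\label{sec:apps}

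\noindent
Every set $\F\supseteq\Ps$ is standard: if $x<y$ and $x<y^*$, then $x\le x^*$ and so $\{x\}\in\Ps$. Theorem~\ref{thm:main} and Lemma~\ref{lem:submodular} therefore give the following.

\begin{theorem}\label{thm:submodular}
Let $\vS$ be a submodular separation system in any universe, with any order function, and let $\F\supseteq\Ps$ be rich for~$\vS$. Then $\vS$ has an efficient and irreducible ordered $\F$-tangle structure tree of size at most $200(|S|+1)^2$. Given an oracle for avoiding~$\F$, such a tree can be found in time polynomial in~$|S|$.\qed
\end{theorem}

More generally, let $S$ be the union of $j$ submodular systems in one universe, and let $\F\supseteq\Ps$ be rich. A free set contains at most one element from each of these systems. So Theorem~\ref{thm:main} still yields a tree of polynomial size, at most $200(|S|+1)^{2j}$.

Let us go through the three applications in \cite[Section~7]{TSTs}. A \emph{$k$-block} of a graph~$G$ is a maximal set of at least~$k$ vertices no two of which can be separated by fewer than~$k$ vertices. Let $\vS_k$ be the submodular system of the separations $(A,B)$ of~$G$ with $|A\cap B|<k$, where $(A,B)\le(C,D)$ means that $A\supseteq C$ and $B\subseteq D$. Let $\B_k$ consist of the sets $\sigma\subseteq\vS_k$ with $\big|\bigcap_{(A,B)\in\sigma}B\big|<k$. It is shown in~\cite{TSTs} that $\B_k$ is closed under minimization, and that $G$ has a $k$-block if and only if $S_k$ has a $\B_k$-tangle.

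\begin{corollary}
If a graph has no $k$-block, then $\vS_k$ has an efficient and irreducible ordered $\B_k$-tree of size at most $200(|S_k|+1)^2$, for any order function on~$S_k$.
\end{corollary}

\begin{proof}
If $(A_3,B_3)\le(A_1,B_1)^*\vee(A_2,B_2)^*$, then $B_1\cap B_2\subseteq A_3$. Hence $B_1\cap B_2\cap B_3\subseteq A_3\cap B_3$. So $\Ps\subseteq\B_k$, and Theorem~\ref{thm:submodular} applies.
\end{proof}

The same inclusion shows that $G[A_1]\cup G[A_2]\cup G[A_3]=G$ for these triples. So Theorem~\ref{thm:submodular} also applies to the graph tangles of~\cite{GMX}, whose forbidden triples are closed under minimization too.

A \emph{profile} of a system~$\vS$ in a universe is a consistent orientation of~$S$ with no subset of the form $\{x,y,x^*\vee y^*\}$. It is \emph{regular} if it has no element $x\le x^*$. If $\vS$ is submodular and the universe is distributive, then the regular profiles of~$S$ are exactly its $\Ps$-tangles \cite[Lemma~7.2]{TSTs}. As $\Ps$ is closed under minimization, we obtain a quantitative form of \cite[Theorem~7.3]{TSTs}:

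\begin{corollary}
Let $\vS$ be a submodular separation system in a distributive universe, with any order function. Then either $S$ has a regular profile, or $\vS$ has an efficient and irreducible ordered $\Ps$-tree of size at most $200(|S|+1)^2$, but not both. In time polynomial in~$|S|$ one can list all the regular profiles or find such a tree.\qed
\end{corollary}

Finally, clusters in a data set~$V$ are described in~\cite{TSTs} by the $\C_a$-tangles of a set of bipartitions of~$V$, with an order function chosen to suit the data. Since $\Ps=\C_1\subseteq\C_a$, we have:

\begin{corollary}
Let $\vS$ be a submodular system of bipartitions of a finite set, with any order function, and let $a\ge1$. Then $\vS$ has an efficient and irreducible ordered $\C_a$-tangle structure tree of size at most $200(|S|+1)^2$.\qed
\end{corollary}

\end{document}
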